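\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\title{Dynamical degrees and stable models of regularizable birational maps}
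\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a birational self-map of a complex threefold is conjugate to a pseudo-automorphism of a smooth variety, not necessarily proper, then its dynamical degrees are algebraic. In any dimension, the same holds for $\lambda_1$ when $\lambda_1^2>\lambda_2$. We also give a birational self-map $f$ of $\bP^4$ that has no algebraically stable model although $f\times\Id_{\bP^1}$ has one. The first result answers a question of Kuznetsova in dimension three, and the last gives a negative answer to her cancellation question for algebraic stability.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Kuz}, Kuznetsova compared several ways in which a birational self-map $f$ can become better behaved after a change of model. One calls $f$ \emph{regularizable} if it is birationally conjugate to an automorphism of a smooth variety. It is \emph{pseudo-regularizable} if it is conjugate to a pseudo-automorphism of a smooth variety, that is, to an isomorphism between two open subsets whose complements have codimension at least 2. The variety need not be proper. An \emph{algebraically stable model} of $f$ is a smooth projective birational model $X$ such that $(f^n)^*=(f^*)^n$ on the N\'eron--Severi group of $X$ for all $n\ge1$.

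If $f$ has an algebraically stable model, then its first dynamical degree $\lambda_1(f)$ is algebraic. For surfaces such a model always exists \cite{DiFa}. On the other hand, Bell, Diller, Jonsson, and Krieger \cite{BDJK} found a birational self-map of $\bP^3$ for which $\lambda_1$ is transcendental. Kuznetsova proved that this map is not pseudo-regularizable, and in \cite[Section 1]{Kuz} she asked the following.
\begin{enumerate}
\item[(Q1)] Can $\lambda_1(f)$ be transcendental if $f$ is regularizable or pseudo-regularizable?
\item[(Q2)] If $f\times\Id_Y$ has an algebraically stable model for some variety $Y$, must $f$ have one?
\end{enumerate}
Our first result answers (Q1) in the lowest dimension where birational maps with transcendental degrees occur.

\begin{theorem}
\label{thm:threefold}
Let $f$ be a pseudo-regularizable birational self-map of a threefold over $\C$. Then, $\lambda_1(f)$ and $\lambda_2(f)$ are algebraic numbers.
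\end{theorem}

The answer to (Q2) is negative, already for $Y=\bP^1$.

\begin{theorem}
\label{thm:product}
The birational self-map of $\bP^4$ over $\C$ given by
\[
f(x_1,x_2,x_3,x_4)=\left(x_2^3x_3^2x_4^5,\ x_1^2x_2x_3^3x_4^4,\ x_2^3x_3^{-2},\ x_1^3x_2\right)
\]
has no algebraically stable model. However, $f\times\Id_{\bP^1}$ is birationally conjugate to an algebraically stable self-map of $(\bP^1)^5$.
\end{theorem}

Theorem \ref{thm:threefold} comes from a statement that holds in all dimensions and does not require $f$ to be invertible. Let $U$ be a smooth quasi-projective variety and let $f:U\dra U$ be dominant. We say that $f$ is \emph{stable on $U$} if the generic point $\eta$ of every prime divisor of $U$ has a well-defined forward orbit in $U$. This means that $\eta,f(\eta),f(f(\eta)),\dots$ all lie in the domain of $f:U\dra U$. Dominant endomorphisms and pseudo-automorphisms of $U$ have this property.

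\begin{theorem}
\label{thm:general}
Let $X$ be a smooth projective variety over $\C$ of dimension $d\ge2$ and Picard number $\rho$. Let $U\subseteq X$ be a dense open subset whose complement contains exactly $b$ prime divisors, and let $f$ be a dominant rational self-map that is stable on $U$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda_1(f)^2>\lambda_2(f)$, or
\item[(ii)] $\deg_H(f^{n+1})/\deg_H(f^n)$ converges for some ample divisor $H$ on $X$.
\end{enumerate}
Then, $\lambda_1(f)$ is an algebraic number of degree at most $\max\{\rho,db\}$. In particular, $\lambda_1(f)$ is algebraic for every pseudo-regularizable birational map satisfying \textup{(i)}.
\end{theorem}

\begin{remark}
The closest earlier results concern affine varieties. Favre and Jonsson \cite{FJ} treated polynomial maps of $\A^2$, and Dang and Favre \cite{DaFa} treated polynomial maps of $\A^d$ satisfying (i). Abboud and Xie \cite[Theorem C]{AX} showed that $\lambda_1$ is an algebraic integer for automorphisms of affine varieties satisfying (i). In Theorem \ref{thm:general}, $U$ may have no non-constant regular functions and $f$ may have points of indeterminacy in $U$. We do not prove integrality.
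\end{remark}

\begin{remark}
We do not answer (Q1) for maps with $\lambda_1^2=\lambda_2$ in dimension at least 4, unless (ii) holds. Kuznetsova also asks the analog of (Q2) for pseudo-automorphisms of smooth projective varieties, and we do not address that question.
\end{remark}

Let us record the first case of (Q1) that is left open.

\begin{question}
Let $f$ be a pseudo-automorphism of a smooth quasi-projective fourfold with $\lambda_1(f)^2=\lambda_2(f)$. Is $\lambda_1(f)$ algebraic?
\end{question}

The degree sequence of a regularizable map need not satisfy a linear recurrence (See Example \ref{ex:HP}). The next proposition, which is the main step towards Theorem \ref{thm:general}, says that it always satisfies one if we are allowed to switch among finitely many relations. It requires no assumption on the dynamical degrees.

\begin{proposition}
\label{prop:key}
Let $X,U,\rho$, and $b$ be as in Theorem \ref{thm:general}, let $f$ be stable on $U$, and let $H$ be an ample divisor on $X$. Then, there is a finite set $\mathcal P$ of non-zero polynomials in $\Z[t]$ such that for every $n\ge0$ some $\sum_j a_jt^j\in\mathcal P$ satisfies
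\[
\sum_j a_j\deg_H(f^{n+j})=0.
\]
Moreover, the irreducible factors of the elements of $\mathcal P$ have degree at most $\max\{\rho,db\}$.
\end{proposition}

\subsection{Proof strategy for Theorems \ref{thm:threefold} and \ref{thm:general}}
The classes of $H,f^*H,\dots,(f^\rho)^*H$ satisfy a linear relation. If $f$ were algebraically stable on $X$, this would give a recurrence for the degrees. In general there is an error term, which is a sum over the prime divisors of $X$, and stability on $U$ shows that only the $b$ divisors outside $U$ contribute. The contribution of each of them is the value of a valuation on one of finitely many rational functions. Since any $d+1$ rational functions are algebraically dependent, $db+1$ consecutive error terms satisfy one of finitely many linear relations.

The idea of deducing algebraicity from a bound on the rational rank of a valuation comes from \cite{FJ,DaFa}, where it is applied to an eigenvaluation. Here no eigenvaluation is needed. Under (i), the degree asymptotics of \cite{DaFa} allow us to pass to the limit in Proposition \ref{prop:key}. For a birational map of a threefold with $\lambda_1>1$, condition (i) holds for $f$ or for $f^{-1}$.

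\subsection{Proof strategy for Theorem \ref{thm:product}}
The map $f$ is monomial, and its matrix $A$ has trace $-1$. We chose $A$ so that $A\oplus(1)$ is conjugate over $\Z$ to a matrix with non-negative entries, which gives the second assertion. For the first, we show that any algebraically stable model contains a fixed point at which $f$ is regular. Pulling back local equations of divisors through this point produces a non-negative matrix whose trace is $\tr(A)$ or $2\tr(A)$, a contradiction.

The use of a negative trace to rule out a non-negative matrix goes back to Lind \cite{Lind}. Stabilization of monomial maps on toric models was studied in \cite{Fav,JW}. Kuznetsova \cite[Example 4]{Kuz} used the positivity of the action on boundary divisors to exclude arbitrary models when the leading eigenvalues are not real. Our argument is a local form of this idea that applies when the leading eigenvalue is real and simple.

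\subsection{Notation and terminology}
All varieties are over $\C$. Let $X$ be a smooth projective variety of dimension $d$ with function field $K$, and let $f:X\dra X$ be dominant. A \emph{valuation} is a real valuation of $K$ that is trivial on $\C$. For a valuation $w$ we define $f_*w$ by $(f_*w)(g)=w(g\circ f)$. The \emph{center} of $w$ is the point of the scheme $X$ whose local ring is dominated by the valuation ring of $w$. If $f$ is regular at the center of $w$, then it maps this point to the center of $f_*w$.

For a divisor $D$ on $X$, we let $w(D)$ be the value of $w$ on a local equation of $D$ at the center of $w$. Since $f$ is regular in codimension 1,
\begin{equation}
\label{eqn:pullback}
f^*D=\sum_E (f_*\ord_E)(D)\,E,
\end{equation}
where $E$ runs over the prime divisors of $X$. For an ample divisor $H$ we write $\deg_H(D)=(D\cdot H^{d-1})$ and $\deg_H(f)=\deg_H(f^*H)$. The dynamical degrees are
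\[
\lambda_k(f)=\lim_{n\to\infty}\left((f^n)^*(H^k)\cdot H^{d-k}\right)^{1/n}.
\]

For $A=(a_{ij})\in\GL_d(\Z)$, we let $f_A$ be the automorphism of $\bG_m^d$ whose $i$-th coordinate is $\prod_jx_j^{a_{ij}}$. Exponents $m\in\Z^d$ are row vectors. So, $x^m\circ f_A=x^{mA}$ and $f_A\circ f_B=f_{AB}$. We call $A$ \emph{admissible} if its characteristic polynomial is irreducible over $\Q$ and has a real root $\lambda>1$ that exceeds the absolute value of every other root.

\subsection{Outline of the paper}
Section \ref{sec:examples} contains the examples, including the matrices behind Theorem \ref{thm:product}. Section \ref{sec:facts} recalls what we need about dynamical degrees and algebraic stability, and Section \ref{sec:lemmas} proves two lemmas on valuations. Proposition \ref{prop:key} is proved in Section \ref{sec:key}, and the trace obstruction for monomial maps in Section \ref{sec:monomial}. The main theorems are deduced in Section \ref{sec:proofs}.

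\section{Examples}
\label{sec:examples}

\begin{example}
\label{ex:HP}
Hasselblatt and Propp \cite{HP} found a monomial automorphism of $\bG_m^3$ whose degree sequence on $\bP^3$ satisfies no linear recurrence with constant coefficients. So, the set $\mathcal P$ in Proposition \ref{prop:key} cannot always be taken to be a singleton.
\end{example}

\begin{example}
\label{ex:nonneg}
Suppose that $B=(b_{ij})\in\GL_r(\Z)$ has non-negative entries. Let $y_1,\dots,y_r$ be the coordinates of $(\bP^1)^r$ and let $H_i=\{y_i=\infty\}$. The classes of the $H_i$ form a basis of the N\'eron--Severi group. The divisor $f_B^*H_i$ is the polar divisor of $\prod_jy_j^{b_{ij}}$, which is $\sum_jb_{ij}H_j$. The same computation applies to $f_B^n=f_{B^n}$. Hence, $f_B$ is algebraically stable on $(\bP^1)^r$.
\end{example}

\begin{example}
\label{ex:main}
Consider the matrices
\[
A=\begin{pmatrix}0&3&2&5\\2&1&3&4\\0&3&-2&0\\3&1&0&0\end{pmatrix},\quad
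B=\begin{pmatrix}0&2&1&0&5\\2&0&0&1&4\\0&1&0&2&0\\0&4&5&0&0\\3&1&4&0&0\end{pmatrix},\quad
S=\begin{pmatrix}1&0&1&0&0\\0&1&1&0&0\\0&0&-1&1&0\\0&0&0&0&1\\1&-1&0&-1&1\end{pmatrix}.
\]
The map of Theorem \ref{thm:product} is $f_A$. The rows $s_1,\dots,s_5$ of $S$ satisfy $s_1-s_2-s_3+s_4-s_5=(0,0,1,0,0)$. It follows that they generate $\Z^5$, and so $S\in\GL_5(\Z)$. Multiplying out gives
\begin{equation}
\label{eqn:conj}
SB=\begin{pmatrix}0&3&1&2&5\\2&1&0&3&4\\0&3&5&-2&0\\3&1&4&0&0\\1&-1&0&-1&1\end{pmatrix}
=\begin{pmatrix}A&0\\0&1\end{pmatrix}S.
\end{equation}
The characteristic polynomial of $A$ is
\[
\chi(t)=t^4+t^3-36t^2-93t+1.
\]
In particular, $\det(A)=1$ and $\tr(A)=-1$.

Let us check that $A$ is admissible. We have $\chi(1)=-126$ and $\chi(-1)=58$, so $\chi$ has no rational root. A factorization $\chi=(t^2+ut+\epsilon)(t^2+vt+\epsilon)$ with $\epsilon=\pm1$ would give both $u+v=1$ and $\epsilon(u+v)=-93$. Hence, $\chi$ is irreducible. Next, the directed graph of $B$ contains the cycles
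\[
1\to2\to1,\qquad 1\to3\to2\to1,\qquad 2\to4\to2,\qquad 1\to5\to1.
\]
So, $B$ is primitive. By the Perron--Frobenius theorem, $B$ has a simple positive eigenvalue $\lambda$ that exceeds the absolute values of the others. Every row sum of $B$ is at least 3, so $\lambda\ge3$. By \eqref{eqn:conj}, $\lambda$ is a root of $\chi$, and thus $A$ is admissible.
\end{example}

\begin{example}
\label{ex:iterates}
The obstruction that we use for Theorem \ref{thm:product} also shows that, in dimension 4, the first iterate having an algebraically stable model can occur arbitrarily late. Fix $N\ge2$ and let $L=N!$. Choose $\alpha\in\Z[i]\setminus\R$ and an integer $a>|\alpha|$, with $\arg(\alpha)$ close to $\pi/L$ and $a/|\alpha|$ close to 1, so that $a^L+\alpha^L+\bar\alpha^L<0$. For a large integer $R$, let $C\in\GL_4(\Z)$ be the companion matrix of
\[
t(t-aR)(t-\alpha R)(t-\bar\alpha R)+1.
\]
As $R\to\infty$, three of the roots are asymptotic to $aR$, $\alpha R$, and $\bar\alpha R$, and the fourth has order $R^{-3}$. So, no product of one, two, or three distinct roots has absolute value 1. It follows that all positive powers of $C$ are admissible. Also, $\tr(C^L)<0$. By Proposition \ref{prop:trace} below, none of $f_C,\dots,f_C^N$ has an algebraically stable model.

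In contrast, all large iterates have one, by an argument as in \cite{JW}. Let $e$ and $e^*$ be right and left eigenvectors for the leading eigenvalue $\lambda$, with $e^*e=1$. Take a rational simplicial cone containing $e$ in its interior on which $e^*$ is positive, and subdivide it into regular cones. As $e$ lies on no rational hyperplane, it is interior to one of the maximal cones. In the corresponding basis of $\Z^4$, the limit $ee^*$ of $\lambda^{-n}C^n$ has positive entries, and Example \ref{ex:nonneg} applies to $C^n$ for large $n$.
\end{example}

\section{Facts about dynamical degrees and algebraic stability}
\label{sec:facts}

\begin{theorem}
\label{thm:basic}
The limits $\lambda_k(f)$ exist, do not depend on $H$, and are invariant under birational conjugation. They satisfy $\lambda_k(f)\ge1$ and $\lambda_1(f)^2\ge\lambda_2(f)$. If $f$ is birational, then $\lambda_k(f^{-1})=\lambda_{d-k}(f)$.
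\end{theorem}
\begin{proof}
See \cite{DS} and \cite{Dang}.
\end{proof}

\begin{theorem}
\label{thm:DF}
Let $f$ be a dominant rational self-map of a smooth projective variety over $\C$ with $\lambda_1(f)^2>\lambda_2(f)$, and let $H$ be an ample divisor. Then, $\deg_H(f^n)/\lambda_1(f)^n$ converges to a positive real number.
\end{theorem}
\begin{proof}
See \cite[Theorem 1]{DaFa}.
\end{proof}

The next lemma is one half of the usual criterion for algebraic stability (See \cite{FS,DiFa}). We include a proof since we need it in the language of valuations.

\begin{lemma}
\label{lem:AS}
Suppose that $f$ is algebraically stable on the smooth projective variety $X$. Then, for every prime divisor $E$ of $X$ and every $n\ge1$, the map $f$ is regular at the center of $f^n_*\ord_E$.
\end{lemma}
\begin{proof}
Embed $X$ in a projective space and let $H$ be a hyperplane section. Locally, $f$ is given by $[s_0:\dots:s_r]$, where the $s_i$ are regular functions without a common factor. They generate an ideal sheaf $\mathfrak b$ whose zero set is the indeterminacy locus of $f$. For a valuation $w$, put $w(\mathfrak b)=\min_iw(s_i)$, computed at the center of $w$. Then, $(f_*w)(H)=w(f^*H)-w(\mathfrak b)$. Using \eqref{eqn:pullback} we get
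\[
(f^n)^*(f^*H)-(f^{n+1})^*H=\sum_E(f^n_*\ord_E)(\mathfrak b)\,E.
\]
The left side is numerically trivial and the right side is effective. So, all the coefficients vanish, which proves the lemma.
\end{proof}

\section{Lemmas}
\label{sec:lemmas}

The first lemma is the easy part of a theorem of Bieri and Groves \cite{BG}. It will be used in the proof of Proposition \ref{prop:key}.

\begin{lemma}
\label{lem:rank}
Let $K$ have transcendence degree $d$ over $\C$ and let $g_0,\dots,g_N\in K^*$. As $w$ runs over the integer-valued valuations of $K$, the vectors $(w(g_0),\dots,w(g_N))$ lie in a finite union of linear subspaces of $\Q^{N+1}$ of dimension at most $d$.
\end{lemma}
\begin{proof}
For each subset $I\subseteq\{0,\dots,N\}$ with $d+1$ elements, fix a non-zero complex polynomial $F_I$ that vanishes at $(g_i)_{i\in I}$. Given $w$, two distinct monomials of $F_I$ must have the same value under $w$ after substituting the $g_i$. This is a non-trivial linear relation among the $w(g_i)$ with $i\in I$, and there are finitely many possibilities for it. Choose one such relation for each $I$, and let $V\subseteq\Q^{N+1}$ be the subspace they define. Then, $V$ contains our vector and belongs to a finite list. No projection of $V$ to $d+1$ of the coordinates is surjective, so $\dim V\le d$.
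\end{proof}

The second lemma is a version of the classical fact that a polynomial with few terms cannot vanish to high order at a point of a torus.

\begin{lemma}
\label{lem:fewnomial}
Let $X$ be a smooth projective variety with function field $K=\C(x_1,\dots,x_d)$, and let $E$ be a prime divisor of $X$ with $\ord_E(x_i)=0$ for all $i$. Then, for every $A\in\GL_d(\Z)$ and every $g\in K^*$, the sequence $\ord_E(g\circ f_A^n)$ is bounded.
\end{lemma}
\begin{proof}
The derivations $\partial_i=x_i\,\partial/\partial x_i$ are rational vector fields on $X$, so they have poles of finite order along $E$. Hence, there is $c\ge0$ such that $\ord_E(\partial_ih)\ge\ord_E(h)-c$ for all $h\in K^*$ and all $i$. We claim that a Laurent polynomial $h$ with exactly $s\ge1$ terms satisfies
\[
0\le\ord_E(h)\le c(s-1).
\]
The lower bound and the case $s=1$ hold because monomials have order 0. If $s\ge2$, we may divide by a monomial and assume that $h$ has a non-zero constant term. For some $i$, the Laurent polynomial $\partial_ih$ is then non-zero and has at most $s-1$ terms. The claim follows by induction.

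Now write $g$ as a quotient of two Laurent polynomials. Composition with $f_A^n$ does not change their numbers of terms, and the lemma follows.
\end{proof}

\section{Proof of the key proposition}
\label{sec:key}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $\delta_n=\deg_H(f^n)$. Since $X$ has Picard number $\rho$, there are integers $c_0,\dots,c_\rho$, not all zero, such that the divisor
\[
D=\sum_{j=0}^{\rho}c_j\,(f^j)^*H
\]
is numerically trivial. Put $P(t)=\sum_jc_jt^j$ and $r_n=\sum_jc_j\delta_{n+j}$. For a valuation $w$, define
\[
\varphi(w)=\sum_{j=0}^{\rho}c_j\,(f^j_*w)(H)-w(D).
\]

We first express $r_n$ in terms of $\varphi$. If $p$ and $q$ are the two projections from a resolution of the graph of $f^n$, then $\deg_H((f^n)^*D)=(q^*D\cdot p^*H^{d-1})=0$. Therefore, \eqref{eqn:pullback} gives
\begin{equation}
\label{eqn:error}
r_n=\sum_jc_j\delta_{n+j}-\deg_H((f^n)^*D)=\sum_E\varphi(f^n_*\ord_E)\deg_H(E).
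\end{equation}
Suppose that $E$ meets $U$, and let $w=f^n_*\ord_E$. The center of $w$ lies in the forward orbit of the generic point of $E$. Since $f$ is stable on $U$, every $f^j$ is regular at this center. Near the center, $(f^j)^*H$ is thus the pullback of the Cartier divisor $H$ by a morphism, and so $w((f^j)^*H)=(f^j_*w)(H)$. We conclude that $\varphi(w)=0$. Hence, only the prime divisors $E_1,\dots,E_b$ contained in $X\setminus U$ contribute to \eqref{eqn:error}. Setting $w_{n,k}=f^n_*\ord_{E_k}$, we obtain
\begin{equation}
\label{eqn:boundary}
r_{n+i}=\sum_{k=1}^b\varphi(f^i_*w_{n,k})\deg_H(E_k)\qquad\text{for all } n,i\ge0.
\end{equation}

Next, cover $X$ by finitely many open sets on which $H$ and $D$ are principal, and fix equations of $H$ and $D$ on each of them. For any valuation $w$, there are equations $h_0,\dots,h_\rho$ of $H$ and $u$ of $D$ among these such that $(f^j_*w)(H)=w(h_j\circ f^j)$ and $w(D)=w(u)$. So,
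\[
\varphi(w)=w\Big(u^{-1}\prod_{j}(h_j\circ f^j)^{c_j}\Big).
\]
In other words, there is a finite set $G\subset K^*$ such that for each $w$ we have $\varphi(w)=w(g)$ for some $g\in G$.

Let $N=db$. For every integer-valued valuation $w$, there are $g_0,\dots,g_N\in G$ with
\[
\big(\varphi(w),\varphi(f_*w),\dots,\varphi(f^N_*w)\big)=\big(w(g_0),w(g_1\circ f),\dots,w(g_N\circ f^N)\big).
\]
Applying Lemma \ref{lem:rank} to each of the finitely many tuples $(g_0,g_1\circ f,\dots,g_N\circ f^N)$, we see that all of these vectors lie in a finite union of subspaces of $\Q^{N+1}$ of dimension at most $d$. By \eqref{eqn:boundary}, the vectors $(r_n,\dots,r_{n+N})$ for $n\ge0$ then lie in a finite union of subspaces of dimension at most $db<N+1$.

For each of these subspaces, choose a non-zero linear form with integer coefficients $q_0,\dots,q_N$ that vanishes on it, and put $Q(t)=\sum_iq_it^i$. Let $\mathcal P$ be the set of the products $PQ$. For every $n$, one of our linear forms gives
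\[
0=\sum_iq_ir_{n+i}=\sum_{i,j}q_ic_j\,\delta_{n+i+j},
\]
which is the relation attached to $PQ$. Finally, $P$ and $Q$ are non-zero, $\deg P\le\rho$, and $\deg Q\le db$.
\end{proof}

\section{The case of monomial maps}
\label{sec:monomial}

The goal of this section is the next proposition. Note that the model in its statement is not assumed to be toric.

\begin{proposition}
\label{prop:trace}
Let $A\in\GL_d(\Z)$ be admissible. If $f_A$ has an algebraically stable model, then $\tr(A^k)\ge0$ for every $k\ge1$.
\end{proposition}

Fix an admissible $A$ with leading eigenvalue $\lambda$, and write $f=f_A$ and $K=\C(x_1,\dots,x_d)$. Choose a real column vector $e$ and a real row vector $e^*$ with $Ae=\lambda e$, $e^*A=\lambda e^*$, and $e^*e=1$. Then,
\begin{equation}
\label{eqn:limit}
\lambda^{-n}A^n\longrightarrow ee^*.
\end{equation}
The rational row vectors $m$ with $me=0$ form a proper $A$-invariant subspace, which is zero since the characteristic polynomial is irreducible. In the same way, $e^*\tau\ne0$ for every non-zero rational column vector $\tau$.

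For a sign $\epsilon\in\{1,-1\}$, let $v_\epsilon$ be the monomial valuation defined by
\[
v_\epsilon\Big(\sum_m a_mx^m\Big)=\min\{\epsilon\, me: a_m\ne0\}.
\]
Distinct monomials have distinct values. So, $v_\epsilon$ has residue field $\C$, and its center on any projective model is a closed point. Also, for each $g\in K^*$ there is a unique $m_\epsilon(g)\in\Z^d$ with $v_\epsilon(g)=\epsilon\,m_\epsilon(g)e$. The map $m_\epsilon:K^*\to\Z^d$ is a homomorphism. Since $\lambda>0$, we have
\begin{equation}
\label{eqn:equivariant}
f_*v_\epsilon=\lambda v_\epsilon\qquad\text{and}\qquad m_\epsilon(g\circ f)=m_\epsilon(g)A.
\end{equation}

Let $X$ be a smooth projective model of $K$. For a prime divisor $E$ of $X$, let $\tau_E\in\Z^d$ be the column vector with entries $\ord_E(x_1),\dots,\ord_E(x_d)$. It is zero for all but finitely many $E$. When $\tau_E\neq0$, we call the sign of $e^*\tau_E$ the \emph{sign of $E$}.

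\begin{lemma}
\label{lem:attract}
Suppose that $\tau_E\ne0$ and that $E$ has sign $\epsilon$. Then, the following hold.
\begin{enumerate}
\item[(a)] For each $g\in K^*$ we have $\ord_E(g\circ f^n)=m_\epsilon(g)A^n\tau_E$ for all large $n$. In particular,
\[
\lambda^{-n}\ord_E(g\circ f^n)\longrightarrow|e^*\tau_E|\,v_\epsilon(g).
\]
\item[(b)] For all large $n$, the valuations $f^n_*\ord_E$ and $v_\epsilon$ have the same center on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that $g=\sum a_mx^m$ is a Laurent polynomial. We have $\ord_E(x^m\circ f^n)=mA^n\tau_E$, and \eqref{eqn:limit} shows that $\lambda^{-n}mA^n\tau_E$ tends to $|e^*\tau_E|\,v_\epsilon(x^m)$. So, for large $n$, the term with $m=m_\epsilon(g)$ has strictly smaller order than the other terms. This proves (a).

For (b), let $p$ be the center of $v_\epsilon$. Choose an affine neighborhood of $p$ and non-zero generators $g_1,\dots,g_s$ of its coordinate ring that vanish at $p$. Then, $v_\epsilon(g_i)>0$ for all $i$. By (a), the valuation $f^n_*\ord_E$ is positive on every $g_i$ when $n$ is large, and so its center is $p$.
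\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Suppose that $f$ is algebraically stable on $X$. Since $x_1$ is non-constant, some prime divisor $E_0$ has $\tau_{E_0}\ne0$. Let $\epsilon_0$ be its sign and let $p$ be the center of $v_{\epsilon_0}$. By Lemmas \ref{lem:attract}(b) and \ref{lem:AS}, the map $f$ is regular at $p$. By \eqref{eqn:equivariant}, we have $f(p)=p$. Thus, composition with $f$ preserves the factorial local ring $\OO=\OO_{X,p}$.

Let $\EE$ be the finite set of prime divisors $E$ that pass through $p$ and have $\tau_E\ne0$. It is non-empty, since $v_{\epsilon_0}(x_1)\ne0$ and so $x_1$ is not a unit of $\OO$. Let $\Sigma\subseteq\{1,-1\}$ be the set of signs of the elements of $\EE$, and choose an equation $h_E\in\OO$ for each $E\in\EE$. If $g\in\OO$ and $E\in\EE$, then $\ord_E(g\circ f^n)\ge0$ for all $n$. Hence, Lemma \ref{lem:attract}(a) gives
\begin{equation}
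\label{eqn:nonneg}
v_\epsilon\ge0\ \text{ on }\OO\quad\text{for every }\epsilon\in\Sigma.
\end{equation}

We claim that there are integers $M_{EE'}\ge0$ and units $u_E\in\OO^*$ such that
\begin{equation}
\label{eqn:matrix}
h_E\circ f=u_E\prod_{E'\in\EE}h_{E'}^{M_{EE'}}\qquad\text{for all }E\in\EE.
\end{equation}
To see this, let $E\in\EE$ have sign $\epsilon$, and let $F$ be a prime divisor through $p$ with $\tau_F=0$. Since $v_\epsilon$ is non-trivial, \eqref{eqn:nonneg} gives a non-zero $g\in\OO$ with $v_\epsilon(g)>0$. By Lemma \ref{lem:attract}(a), the integers $a_n=\ord_E(g\circ f^n)$ tend to infinity. Now, $h_E^{a_n}$ divides $g\circ f^n$ in $\OO$. Composing with $f$, we find that
\[
0\le a_n\ord_F(h_E\circ f)\le\ord_F(g\circ f^{n+1}).
\]
The right side is bounded by Lemma \ref{lem:fewnomial}. So, $\ord_F(h_E\circ f)=0$, and the claim follows because $\OO$ is factorial.

Let $\Lambda$ be the subgroup of $K^*/\OO^*$ generated by the $h_E$. It is free with basis $(h_E)_{E\in\EE}$, and it contains the classes of $x_1,\dots,x_d$. By \eqref{eqn:matrix}, composition with $f$ acts on $\Lambda$ through the non-negative matrix $M=(M_{EE'})$. By \eqref{eqn:nonneg}, each $m_\epsilon$ with $\epsilon\in\Sigma$ vanishes on $\OO^*$. We therefore get a homomorphism
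\[
m=(m_\epsilon)_{\epsilon\in\Sigma}:\Lambda\longrightarrow(\Z^d)^{\Sigma}.
\]
By \eqref{eqn:equivariant}, it intertwines $M$ with the diagonal action of $A$.

If the class of $g$ lies in $\ker(m)$, then Lemma \ref{lem:attract}(a) shows that $\ord_E(g\circ f^n)=0$ for all $E\in\EE$ and all large $n$. So, $M$ is nilpotent on $\ker(m)$. The image of $m$ is non-zero because $m(x_1)\ne0$, and it spans an $A$-invariant subspace of $(\Q^d)^\Sigma$. As $\Q^d$ is a simple $\Q[A]$-module, this subspace is isomorphic to a direct sum of $r$ copies of $\Q^d$ with $r\in\{1,2\}$. We conclude that
\[
r\tr(A^k)=\tr(M^k)\ge0
\]
for every $k\ge1$.
\end{proof}

\section{Proof of Theorems \ref{thm:threefold}, \ref{thm:product}, and \ref{thm:general}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Theorem \ref{thm:DF}, condition (i) implies condition (ii). So, assume (ii) and put $\delta_n=\deg_H(f^n)$. The limit of $\delta_{n+1}/\delta_n$ must be $\lambda_1(f)$. By Proposition \ref{prop:key}, some $\sum_ja_jt^j\in\mathcal P$ satisfies $\sum_ja_j\delta_{n+j}=0$ for infinitely many $n$. Dividing by $\delta_n$ and passing to the limit along these $n$, we get $\sum_ja_j\lambda_1(f)^j=0$. Hence, $\lambda_1(f)$ is algebraic of degree at most $\max\{\rho,db\}$.

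For the last assertion, let $f$ be a pseudo-automorphism of a smooth variety $Y$. By Chow's lemma, there is a proper birational morphism $Y'\to Y$ with $Y'$ quasi-projective. As $Y$ is normal, it is an isomorphism over an open subset $U$ whose complement has codimension at least 2. Then, $U$ is smooth and quasi-projective. The map $f$ permutes the generic points of the prime divisors of $U$, so it is stable on $U$. It remains to choose a smooth projective compactification of $U$ and to use the birational invariance of the dynamical degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
The inverse of $f$ is also pseudo-regularizable, and $\lambda_2(f)=\lambda_1(f^{-1})$. So, it suffices to treat $\lambda=\lambda_1(f)$, and we may assume that $\lambda>1$. If $\lambda^2>\lambda_2(f)$, then Theorem \ref{thm:general} applies. Otherwise, $\lambda_2(f)=\lambda^2$ by Theorem \ref{thm:basic}, and
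\[
\lambda_1(f^{-1})^2=\lambda^4>\lambda=\lambda_2(f^{-1}).
\]
Theorem \ref{thm:general} applied to $f^{-1}$ shows that $\lambda^2$ is algebraic, and hence so is $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $A$, $B$, and $S$ be as in Example \ref{ex:main}, so that $f=f_A$. The matrix $A$ is admissible and has trace $-1$. By Proposition \ref{prop:trace}, $f$ has no algebraically stable model. On the other hand, \eqref{eqn:conj} gives
\[
f\times\Id=f_S\circ f_B\circ f_S^{-1}
\]
on $\bG_m^4\times\bG_m$, and $f_B$ is algebraically stable on $(\bP^1)^5$ by Example \ref{ex:nonneg}.
\end{proof}

\end{document}
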